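\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{step}{Step}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\orb}{\backslash}

\title[Nielsen numbers on infra-solvmanifolds, class by class]{Nielsen numbers of $n$-valued maps on infra-solvmanifolds, class by class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
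We give a short proof of the formula of Dekimpe and De Weerdt for the Nielsen number of an arbitrary $n$-valued map on an infra-solvmanifold. The index of each fixed point class is read off from a triangular map of Euclidean space with at most one fixed point, and the essential classes are then counted directly.
\end{abstract}

\maketitle

\section{Introduction}

The Nielsen number $N(f)$ of a self-map $f$ of a closed manifold counts the fixed point classes of $f$ with non-zero index. On some manifolds it is given by determinants. E. Keppelmann and C. McCord \cite{KM} proved that
\[
N(f)=\prod_{i=0}^c\left|\det(I-F_i)\right|
\]
on $\mathcal{NR}$-solvmanifolds, where the matrices $F_i$ describe the effect of $f$ on the factors of a normal series of the fundamental group. K. Dekimpe and I. Van den Bussche \cite{DV} showed that on any infra-solvmanifold $N(f)$ is an average of such products, and K. Dekimpe and L. De Weerdt \cite{DDW} extended this to $n$-valued maps. Their proof first passes to coincidence numbers by an averaging theorem \cite{RT} (see \cite{GMV} for a later reduction of this kind). It then computes these using Mal'cev completions, the Mostow fibration, Jezierski's coincidence theory of fiber maps \cite{Jez} and two technical lemmas from \cite{DV}.

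In this paper we prove the same formula (Theorem \ref{thm:main}) without appealing to any of those results. We follow the plan used for \emph{affine} $n$-valued maps on nilmanifolds and infra-nilmanifolds in \cite{DD,affine}, which builds on \cite{KLL}: decide which classes are essential, then count them. The obstacle is that a general $n$-valued map need not be homotopic to an affine one. We avoid it by treating one class at a time. Whether a class is essential depends only on a group morphism attached to it (Lemmas \ref{lem:iota} and \ref{lem:class}). So we may forget the other values of $f$, and even the manifold, and build a map with at most one fixed point that realises this morphism (Theorem \ref{thm:index}). Besides the foundations of $n$-valued Nielsen theory, we use only the basic properties of the fixed point index and textbook topology and algebra.

\section{Nielsen theory}

\subsection{The index of an equivariant map}

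Let $h$ be a self-map of a manifold. Every compact open subset $E$ of $\Fix(h)$ has a fixed point index $\ind(h,E)\in\ZZ$; see \cite[VII.5]{Dold} or \cite[I.3]{Jiang}. The index is local, additive, and multiplicative for products of maps. A linear map $F$ with $\det(I-F)\neq0$ has index $\sgn\det(I-F)$ at the origin. We also need the following two properties.
\begin{itemize}
\item \emph{Homotopy invariance.} If $h_t$ is a homotopy and $E$ is a compact open subset of $\{(x,t)\mid h_t(x)=x\}$, with slices $E_t$, then $\ind(h_0,E_0)=\ind(h_1,E_1)$.
\item \emph{Commutativity.} If $a:X\to Y$ and $k:Y\to X$ are maps and $E$ is compact and open in $\Fix(ka)$, then $\ind(ka,E)=\ind(ak,a(E))$.
\end{itemize}

By a \emph{model} for a group $\Gamma$ we mean a contractible smooth manifold with a smooth, free, properly discontinuous and cocompact action of $\Gamma$. Let $S\subseteq\Gamma$ be a subgroup of finite index and $\psi:S\to\Gamma$ a morphism. A map $g:X\to Y$ of $\Gamma$-spaces is \emph{$\psi$-equivariant} if $gs=\psi(s)g$ for all $s\in S$. If $X$ and $Y$ are models, such maps exist, and any two are homotopic through such maps. Indeed, $X$ is a free $S$-complex and $Y$ is contractible, so maps and homotopies extend over one orbit of cells at a time.

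Write $C=\fix(\psi)=\{s\in S\mid\psi(s)=s\}$. A $\psi$-equivariant map $g:X\to X$ commutes with $C$, so it induces a self-map $g_C$ of $C\orb X$. The next lemma adapts the usual proof of the homotopy type invariance of the Nielsen number \cite[I.5]{Jiang}.

\begin{lem}\label{lem:iota}
Let $g$ be a $\psi$-equivariant self-map of a model $X$ for $\Gamma$. Then $C\orb\Fix(g)$ is compact and open in $\Fix(g_C)$, and the integer
\[
\iota(\psi)=\ind(g_C,\,C\orb\Fix(g))
\]
depends neither on $g$ nor on $X$.
\end{lem}

\begin{proof}
Let $g_t$ be a $\psi$-equivariant homotopy of self-maps of $X$, and put $E=\{(x,t)\mid g_t(x)=x\}$. Near a point of $E$, the points $x$ and $g_t(x)$ can lie in the same $C$-orbit only if they are equal, since $X\to C\orb X$ is locally injective. So $C\orb E$ is open in the fixed point set of the induced homotopy on $C\orb X$.

Choose a compact set $K$ with $SK=X$. If $(sx,t)\in E$ with $s\in S$ and $x\in K$, then $s^{-1}\psi(s)g_t(x)=x$. Proper discontinuity leaves finitely many possibilities for $s^{-1}\psi(s)$, and this element determines the coset $Cs$. Hence the closed set $C\orb E$ is covered by the images of finitely many sets $sK\times[0,1]$, so it is compact. This proves the first claim and, by homotopy invariance, independence of $g$.

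If $Y$ is a second model, take a $\Gamma$-equivariant map $a:X\to Y$ and a $\psi$-equivariant map $k:Y\to X$. Both commute with $C$. The maps $ka$ and $ak$ are $\psi$-equivariant and $a(\Fix(ka))=\Fix(ak)$, so by commutativity $X$ and $Y$ give the same integer.
\end{proof}

\subsection{Fixed point classes of $n$-valued maps}\label{subsec:nvalued}

Let $X$ be a model for a group $\pi$, with projection $p:X\to M=\pi\orb X$. An \emph{$n$-valued map} is a continuous map $f:M\to D_n(M)$ to the space of $n$-element subsets of $M$. We recall its Nielsen theory from \cite{Sch2,BDDS}.

There are maps $\tilde f_1,\dots,\tilde f_n:X\to X$ with $f(p(x))=\{p\tilde f_1(x),\dots,p\tilde f_n(x)\}$. The continuous maps $g:X\to X$ satisfying $pg(x)\in f(p(x))$ for all $x$ form the set
\[
\LL=\{\alpha\tilde f_j\mid\alpha\in\pi,\ 1\leq j\leq n\},
\]
and two maps given by different pairs $(\alpha,j)$ agree nowhere. The group $\pi$ acts on $\LL$ by conjugation. As $g$ runs over representatives of the orbits, the sets $p(\Fix(g))$ are disjoint and cover $\Fix(f)=\{x\mid x\in f(x)\}$. These possibly empty sets are the \emph{fixed point classes} of $f$, and $N(f)$ is the number of \emph{essential} ones, i.e.\ of those with non-zero index.

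We only need this index when $\Fix(f)$ is finite. In that case the index of a fixed point $x$ is that of the local single-valued branch of $f$ which fixes $x$, and the index $\ind(f,p(\Fix(g)))$ of a class is the sum over its points. By the work of Schirmer \cite{Sch1,Sch2}, every $n$-valued map on $M$ is homotopic to one with finitely many fixed points, and $N(f)$ is a homotopy invariant.

\begin{df}[see \cite{RT,DDW}]
Let $\Gamma$ be a finite index normal subgroup of $\pi$. A finite index normal subgroup $S$ of $\pi$ is \emph{$(f,\Gamma)$-invariant} if $S\subseteq\Gamma$ and there are morphisms $\varphi_j:S\to\Gamma$ with $\tilde f_js=\varphi_j(s)\tilde f_j$ for all $s\in S$ and all $j$.
\end{df}

A homotopy of $f$ lifts to homotopies of the $\tilde f_j$, and by uniqueness of lifts the equations $\tilde f_js=\varphi_j(s)\tilde f_j$ persist along them. So a homotopy changes neither $S$ nor the $\varphi_j$. Writing $\mu(\alpha)$ for conjugation by $\alpha$, the map $g=\alpha\tilde f_j$ is equivariant for
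\[
\psi_g=\mu(\alpha)\varphi_j:S\to\Gamma.
\]

\begin{lem}\label{lem:class}
Suppose $\Fix(f)$ is finite, and let $Z_g\subseteq\pi$ be the stabiliser of $g\in\LL$. Then $\fix(\psi_g)$ is a finite index subgroup of $Z_g$, and
\[
\iota(\psi_g)=[Z_g:\fix(\psi_g)]\,\ind(f,p(\Fix(g))).
\]
\end{lem}

\begin{proof}
Put $C=\fix(\psi_g)$. From $gs=\psi_g(s)g$ we get $C=Z_g\cap S$, which has finite index in $Z_g$. If $x$ and $\beta x$ are both fixed by $g$, with $\beta\in\pi$, then $\beta^{-1}g\beta$ and $g$ agree at $x$, so $\beta\in Z_g$. Thus $p(\Fix(g))=Z_g\orb\Fix(g)$, and each point of this class has $[Z_g:C]$ preimages in $C\orb\Fix(g)$. Near each of these, the covering $C\orb X\to M$ conjugates $g_C$ to the local branch of $f$, so the indices agree.
\end{proof}

\section{The structure of net groups}\label{sec:net}

\subsection{The isolated series}

Let $\Gamma$ be a lattice in a connected simply connected solvable Lie group. For a subgroup $H$ of a group $K$, let $\sqrt[K]{H}$ be the set of elements of $K$ with a positive power in $H$, and let $\gamma_i(K)$ denote the lower central series of $K$. Put
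\[
\Gamma_0=\Gamma,\qquad\Gamma_1=\sqrt[\Gamma]{[\Gamma,\Gamma]},\qquad\Gamma_i=\sqrt[\Gamma_1]{\gamma_i(\Gamma_1)}\quad(i\geq2).
\]
The following facts are classical (see \cite{Wang,Dek}). The group $\Gamma_1$ is finitely generated, torsion-free and nilpotent, so $\Gamma_{c+1}=1$ for some $c$. The $\Gamma_i$ are characteristic subgroups, the factors $\Lambda_i=\Gamma_i/\Gamma_{i+1}$ are free abelian of finite rank, and $[\Gamma_1,\Gamma_i]\subseteq\Gamma_{i+1}$.

We write $\Lambda_i$ additively, with $[x]$ the class of $x\in\Gamma_i$. Conjugation by $\gamma\in\Gamma$ induces an automorphism $A_i(\gamma)$ of $\Lambda_i$. The morphism $A_i$ factors through the abelian group $\Lambda_0$, and $A_0(\gamma)=I$.

\begin{df}[see \cite{DV}]
The group $\Gamma$ is \emph{net} if, for each $i$ and each $\gamma\in\Gamma$, the eigenvalues of $A_i(\gamma)$ generate a torsion-free subgroup of $\CC^*$.
\end{df}

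Until the end of Section \ref{sec:single}, we fix a net group $\Gamma$, a finite index normal subgroup $S$ and a morphism $\psi:S\to\Gamma$. The lattice $S$ has its own series $S_i$, and $\psi(S_i)\subseteq\Gamma_i$ by the definition of the series. The following lemma is what makes the matrices in the main formula well defined. In \cite[Section 4.3]{DDW} it is deduced from \cite[Lemma 5.5]{DV}, from which we borrow the idea of comparing eigenvalues.

\begin{lem}\label{lem:series}
For all $i$, we have $S_i=S\cap\Gamma_i$.
\end{lem}

\begin{proof}
Clearly $S_i\subseteq S\cap\Gamma_i$. Put $m=[\Gamma:S]$. Conjugation gives an action of the finite group $\Gamma/S$ on $W=(S/S_1)\otimes\QQ$. The images of the groups $S\cap\Gamma_i$ span an invariant filtration of $W$, whose factors are quotients of the modules $\Lambda_i\otimes\QQ$. So an eigenvalue of $\gamma\in\Gamma$ on $W$ is both a root of unity and an eigenvalue of some $A_i(\gamma)$, and hence equals $1$. As $\gamma$ acts with finite order, it acts trivially. Thus $S/S_1$ is central in $\Gamma/S_1$, and $x\mapsto x^mS_1$ is a morphism $\Gamma\to S/S_1$ (the transfer, \cite[10.1.3]{Rob}). Its target is torsion-free abelian, so it vanishes on $\Gamma_1$. For $s\in S\cap\Gamma_1$ we get $s^m\in S_1$, and so $s\in S_1$.

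Now let $i\geq2$. Commutators of length $l$ in $\Gamma_1$ are multiplicative in each entry modulo $\gamma_{l+1}(\Gamma_1)$. Hence the image of $\gamma_l(S_1)$ in $\gamma_l(\Gamma_1)/\gamma_{l+1}(\Gamma_1)$ contains all $m^l$-th powers, and has finite index. Using this for all $l\geq i$, we see that $\gamma_i(S_1)$ has finite index in $\gamma_i(\Gamma_1)$. So every element of $S\cap\Gamma_i\subseteq S_1$ has a positive power in $\gamma_i(S_1)$.
\end{proof}

\subsection{Linearisation matrices}\label{subsec:lin}

By Lemma \ref{lem:series}, $L_i=S_i/S_{i+1}$ is a subgroup of $\Lambda_i$, and
\begin{equation}\label{eq:indices}
\prod_{i=0}^c[\Lambda_i:L_i]=[\Gamma:S].
\end{equation}
In particular there is a unique endomorphism $F_i$ of $\Lambda_i\otimes\QQ$ with $F_i[s]=[\psi(s)]$ for all $s\in S_i$. Written in bases of the $\Lambda_i$, these are the \emph{linearisation matrices} of $\psi$, as in \cite{DDW}. Applying $\psi$ to $sxs^{-1}$, with $x\in S_i$, gives
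\begin{equation}\label{eq:intertwine}
F_iA_i(s)=A_i(\psi(s))F_i\qquad\text{for all }s\in S.
\end{equation}
We define
\[
D(\psi)=\prod_{i=0}^c\det(I-F_i).
\]
For $\gamma\in\Gamma$, the linearisation matrices of $\mu(\gamma)\psi$ are $A_i(\gamma)F_i$. The next statement is a case of \cite[Lemma 5.7]{DV}; we prove it with a linear recurrence.

\begin{lem}\label{lem:net}
Let $\gamma\in\Gamma$. If $\det(I-F_0)\neq0$, then $\det(I-A_i(\gamma)F_i)=\det(I-F_i)$ for all $i$. In every case, $D(\mu(\gamma)\psi)=D(\psi)$.
\end{lem}

\begin{proof}
The second claim follows from the first, because $A_0(\gamma)=I$. For the first, put $A=A_i(\gamma)$ and consider the sequence
\[
d(t)=\det(I-A^tF_i)=\sum_{l\geq0}(-1)^l\tr\bigl((\wedge^lA)^t\,(\wedge^lF_i)\bigr),\qquad t\in\ZZ.
\]
Let $T$ be the shift $(Td)(t)=d(t+1)$, and let $P$ be the product of the characteristic polynomials of the $\wedge^lA$. Then $P(T)d=0$ by the Cayley--Hamilton theorem.

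The subgroup $(I-F_0)L_0$ has finite index in $\Lambda_0$, so $m[\gamma]=[s]-[\psi(s)]$ for some $m\geq1$ and $s\in S$. Then $A^m=A_i(s)A_i(\psi(s))^{-1}$, and \eqref{eq:intertwine} gives
\[
A_i(s)\,A^tF_i\,A_i(s)^{-1}=A^{t+m}F_i.
\]
Hence $(T^m-1)d=0$ as well. The roots of $P$ are products of eigenvalues of $A$, so by netness the greatest common divisor of $P(T)$ and $T^m-1$ divides $T-1$. Therefore $d$ is constant, and $d(1)=d(0)$.
\end{proof}

\section{Reidemeister classes and indices for net groups}\label{sec:single}

We now show that the absolute value of $D(\psi)$ counts classes, and that its sign is the index $\iota(\psi)$. Both proofs go by induction along the series $\Gamma_i$.

\subsection{Counting Reidemeister classes}

For nilpotent groups, the following count can be found in \cite[Theorem 4.14]{DD}.

\begin{lem}\label{lem:count}
If $D(\psi)\neq0$, the action $s\cdot\gamma=s\gamma\psi(s)^{-1}$ of $S$ on $\Gamma$ is free and has $[\Gamma:S]\,|D(\psi)|$ orbits. In particular, $\fix(\psi)=1$.
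\end{lem}

\begin{proof}
The action descends to each $\Gamma/\Gamma_i$. Suppose that all stabilisers on $\Gamma/\Gamma_i$ equal $S_i$, as they do for $i=0$. Then the $S$-orbits in $\Gamma/\Gamma_{i+1}$ above the orbit of $\gamma\Gamma_i$ correspond to the $S_i$-orbits in the fiber over $\gamma\Gamma_i$. Identify this fiber with $\Lambda_i$ by $x\gamma\Gamma_{i+1}\mapsto[x]$. Since $s\cdot x\gamma=sx\,(\gamma\psi(s)^{-1}\gamma^{-1})\,\gamma$, an element $s\in S_i$ acts on it as translation by $(I-A_i(\gamma)F_i)[s]$. By Lemma \ref{lem:net}, the matrix $I-A_i(\gamma)F_i$ has determinant $\det(I-F_i)\neq0$. So all stabilisers on $\Gamma/\Gamma_{i+1}$ equal $S_{i+1}$, and above each orbit in $\Gamma/\Gamma_i$ there are
\[
[\Lambda_i:(I-A_i(\gamma)F_i)L_i]=[\Lambda_i:L_i]\left|\det(I-F_i)\right|
\]
orbits. The lemma follows by induction and \eqref{eq:indices}.
\end{proof}

\subsection{Computing the index}

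\begin{thm}\label{thm:index}
We have $\iota(\psi)=\sgn D(\psi)$, where $\sgn0=0$.
\end{thm}

Put $D_i=\prod_{l<i}\det(I-F_l)$. We will prove the following for $i=0,\dots,c+1$.
\begin{itemize}
\item[$(*_i)$] There are a model $Y$ for $\Gamma/\Gamma_i$ and a $\psi$-equivariant map $h:Y\to Y$ which has no fixed point if $D_i=0$, and exactly one, of index $\sgn D_i$, if $D_i\neq0$.
\end{itemize}
The theorem follows from $(*_{c+1})$ and Lemma \ref{lem:iota}, as $\fix(\psi)=1$ when $D(\psi)\neq0$. The construction is an explicit case of the Seifert construction of Conner and Raymond (see \cite{LR}). Polynomial versions of the resulting triangular actions and maps appear in \cite{DI,DV}.

Our tool is averaging with a \emph{cut-off function}. If $Y$ is a model for a group $Q$ and $b\in Y$, there is a smooth, compactly supported function $\rho\geq0$ on $Y$ with
\[
\sum_{q\in Q}\rho(q^{-1}y)=1\quad\text{for all }y\in Y,\qquad\rho(b)=1.
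\]
To find one, cover $Q\orb Y$ by finitely many evenly covered open sets, only one of which contains the image of $b$. Lift each function of a subordinate partition of unity to a single sheet, using the sheet through $b$ for that one set, and add the lifts. All sums weighted by $\rho$ below are locally finite.

For $(*_0)$, take $Y$ to be a point. Now assume $(*_i)$, and abbreviate $V=\Lambda_i\otimes\RR$, $A=A_i$ and $F=F_i$. We obtain $(*_{i+1})$ in three steps.

\begin{step}
The space $Y\times V$ is a model for $\Gamma/\Gamma_{i+1}$, under an action of the form
\[
\gamma(y,v)=(\gamma y,\,A(\gamma)v+u(\gamma,y))
\]
with $u(x,y)=[x]$ for $x\in\Gamma_i$.
\end{step}

\begin{proof}
Using a transversal for $\Gamma_i$, choose a function $r:\Gamma\to\Lambda_i$ with $r(xe)=[x]+r(e)$ for all $x\in\Gamma_i$ and $e\in\Gamma$. Put $z(\gamma,e)=r(\gamma e)-A(\gamma)r(e)$. Replacing $e$ by $xe$ adds $A(\gamma)[x]$ to both $r(\gamma e)$ and $A(\gamma)r(e)$, so $z(\gamma,e)$ is defined for $e\in\Gamma/\Gamma_i$. By its definition,
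\[
z(\gamma\delta,e)=z(\gamma,\delta e)+A(\gamma)z(\delta,e),\qquad z(x,e)=[x]\quad(x\in\Gamma_i).
\]
Therefore $u(\gamma,y)=\sum_{e\in\Gamma/\Gamma_i}\rho(e^{-1}y)\,z(\gamma,e)$, with $\rho$ a cut-off function for $\Gamma/\Gamma_i$, satisfies
\[
u(\gamma\delta,y)=u(\gamma,\delta y)+A(\gamma)u(\delta,y),\qquad u(x,y)=[x]\quad(x\in\Gamma_i).
\]
So the formula defines a smooth action of $\Gamma$, in which $\Gamma_{i+1}$ acts trivially. The action of $\Gamma/\Gamma_{i+1}$ is free, properly discontinuous and cocompact, because this holds for $\Gamma/\Gamma_i$ on $Y$ and for $\Lambda_i$ on $V$.
\end{proof}

\begin{step}\label{step:map}
For any $b\in Y$ and $w\in V$, there is a $\psi$-equivariant self-map of $Y\times V$ of the form $h'(y,v)=(h(y),\,Fv+\omega(y))$ with $\omega(b)=w$.
\end{step}

\begin{proof}
Put $k(y,v)=(h(y),Fv+w)$, and $k_s=\psi(s)\,k\,s^{-1}$ for $s\in S$. For $x\in S_i$ we have $kx=\psi(x)k$, since $F[x]=[\psi(x)]$. So $k_s$ depends only on $sS_i$. By the equivariance of $h$ and \eqref{eq:intertwine}, each $k_s$ maps $\{y\}\times V$ affinely to $\{h(y)\}\times V$, with linear part $F$.

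By Lemma \ref{lem:series}, $S/S_i$ is a finite index subgroup of $\Gamma/\Gamma_i$, so $Y$ is a model for it. Take a cut-off function $\rho$ for $S/S_i$ with $\rho(b)=1$, and form the convex combination
\[
h'(y,v)=\sum_{s\in S/S_i}\rho(s^{-1}y)\,k_s(y,v)
\]
in $\{h(y)\}\times V$. This map has the required form, and $h'(b,v)=k(b,v)$. For $t\in S$, we have $k_{ts}\,t=\psi(t)k_s$, and $\psi(t)$ is affine on fibers. Substituting $ts$ for $s$ gives
\[
h'(t(y,v))=\sum_{s\in S/S_i}\rho(s^{-1}y)\,\psi(t)k_s(y,v)=\psi(t)h'(y,v).\qedhere
\]
\end{proof}

\begin{step}
For suitable $b$ and $w$, the map $h'$ of Step \ref{step:map} satisfies $(*_{i+1})$.
\end{step}

\begin{proof}
If $D_i=0$, then $h$ has no fixed point, so neither has $h'$. Otherwise, let $b$ be the fixed point of $h$. The fixed points of $h'$ are then the points $(b,v)$ with $(I-F)v=w$.

If $\det(I-F)=0$, choose $w$ outside the image of $I-F$; then there are none. If $\det(I-F)\neq0$, choose $w=0$. Then $(b,0)$ is the only fixed point of each map $(y,v)\mapsto(h(y),Fv+t\omega(y))$ with $0\leq t\leq1$. So its index for $h'$ equals its index for $h\times F$, which is $\sgn D_i\cdot\sgn\det(I-F)=\sgn D_{i+1}$.
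\end{proof}

\section{Nielsen numbers on infra-solvmanifolds}

\subsection{Infra-solvmanifolds}

Let $G$ be a connected simply connected solvable Lie group, and let $\pi\subseteq G\rtimes\Aut(G)$ be a torsion-free group containing a lattice $\Gamma$ of $G$ as a finite index normal subgroup. Then $\pi\orb G$ is an \emph{infra-solvmanifold}, finitely covered by the \emph{special solvmanifold} $\Gamma\orb G$. As $G$ is diffeomorphic to a Euclidean space, it is a model for both $\pi$ and $\Gamma$. The $\Gamma_i$ are normal in $\pi$, so conjugation defines $A_i(\alpha)\in\Aut(\Lambda_i)$ for every $\alpha\in\pi$. The collection $\{\Lambda_i,A_i\}_{i=0}^c$ is the \emph{linearisation of $\pi$ corresponding to $\Gamma$}.

Suppose $\Gamma$ is net, $f$ is an $n$-valued map on $\pi\orb G$, and $S$ is $(f,\Gamma)$-invariant. We write $F_{0,j},\dots,F_{c,j}$ for the linearisation matrices of $\varphi_j:S\to\Gamma$. These are the \emph{linearisation matrices of $f$ corresponding to $(S,\Gamma)$}.

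\subsection{Main result}

\begin{thm}[{Dekimpe and De Weerdt \cite[Section 5.2]{DDW}}]\label{thm:main}
Let $\pi\orb G$ be an infra-solvmanifold, with $\Gamma$ as above and net, and let $f:\pi\orb G\to D_n(\pi\orb G)$ be any $n$-valued map. For any $(f,\Gamma)$-invariant subgroup $S$, with corresponding linearisation matrices $F_{i,j}$,
\[
N(f)=\frac1{[\pi:\Gamma]}\sum_{j=1}^n\sum_{\bar\alpha\in\pi/\Gamma}\prod_{i=0}^c\left|\det(I-A_i(\alpha)F_{i,j})\right|.
\]
\end{thm}

\begin{proof}
By section \ref{subsec:nvalued}, we may assume that $\Fix(f)$ is finite. For $g=\alpha\tilde f_j\in\LL$ we have $D(\psi_g)=\prod_i\det(I-A_i(\alpha)F_{i,j})$, and Lemma \ref{lem:class} and Theorem \ref{thm:index} give
\begin{equation}\label{eq:sign}
[Z_g:\fix(\psi_g)]\,\ind(f,p(\Fix(g)))=\sgn D(\psi_g).
\end{equation}
So $N(f)$ is the number of $\pi$-orbits in the invariant set $\LL^*=\{g\in\LL\mid D(\psi_g)\neq0\}$. For $g\in\LL^*$, the left hand side of \eqref{eq:sign} is a product of two integers and equals $\pm1$. Hence $Z_g=\fix(\psi_g)$, which is trivial by Lemma \ref{lem:count}. Thus $\pi$ acts freely on $\LL^*$, and the number of $S$-orbits in $\LL^*$ is $[\pi:S]\,N(f)$.

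We count these orbits a second time. The set $\LL$ is the disjoint union of the sets $\Gamma g$, where $g=\alpha\tilde f_j$ with $1\leq j\leq n$ and $\alpha$ running over representatives of $\pi/\Gamma$. Since $\psi_{\gamma g}=\mu(\gamma)\psi_g$, Lemma \ref{lem:net} shows that $\Gamma g$ is disjoint from $\LL^*$ if $D(\psi_g)=0$, and contained in $\LL^*$ otherwise. The group $S$ acts on $\Gamma g$ by
\[
s(\gamma g)s^{-1}=s\gamma\psi_g(s)^{-1}g.
\]
By Lemma \ref{lem:count}, the number of $S$-orbits in $\Gamma g\cap\LL^*$ is therefore $[\Gamma:S]\,|D(\psi_g)|$ in both cases. Summing, we find
\[
[\pi:S]\,N(f)=[\Gamma:S]\sum_{j=1}^n\sum_{\bar\alpha\in\pi/\Gamma}|D(\mu(\alpha)\varphi_j)|,
\]
and it remains to divide by $[\pi:S]$.
\end{proof}

\subsection{Remarks}

\begin{itemize}
\item The theorem applies to every $n$-valued map on every infra-solvmanifold. A net $\Gamma$ exists by \cite[Section 4.2]{DV}. For $S$, one can take the intersection of $\Gamma$ with the kernel of the action of $\pi$ on the finite set $\Gamma\orb\LL$ by composition on the right.
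\item The maps $\tilde f_j$, the group $S$ and the representatives $\alpha$ were arbitrary in the proof, so the formula does not depend on them.
\item The proof also determines the indices. By \eqref{eq:sign}, the class of $\alpha\tilde f_j$ has index $\sgn\prod_i\det(I-A_i(\alpha)F_{i,j})\in\{-1,0,1\}$. Dropping the absolute values in the formula therefore gives the sum of the indices of all classes.
\end{itemize}

\subsection{Example}

We check the formula on a three-dimensional variant of the final example of \cite{DDW}. Let $G=\RR^2\rtimes\RR$, where $t\in\RR$ rotates the plane through $t$ half-turns, and let $\pi=\ZZ^2\rtimes\ZZ$. The element $\tau=(0,1)$ acts by $\tau(x,y)=(-x,y+1)$. For $a\in\ZZ$, put
\[
\tilde f_j(x,y)=\bigl((-1)^{j-1}ax,\ \tfrac13(y+j-1)\bigr),\qquad j=1,2,3.
\]
Then $\tilde f_1\tau=\tilde f_2$, $\tilde f_2\tau=\tilde f_3$ and $\tilde f_3\tau=\tau\tilde f_1$, and these maps define a $3$-valued map $f$ on $\pi\orb G$. The group $\Gamma=\ZZ^2\times2\ZZ$ is abelian, so it is net with $c=0$, and $S=\ZZ^2\times6\ZZ$ is $(f,\Gamma)$-invariant. We have
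\[
F_{0,j}=\diag\bigl((-1)^{j-1}a,(-1)^{j-1}a,\tfrac13\bigr),\qquad A_0(\tau)=\diag(-1,-1,1),
\]
so Theorem \ref{thm:main} gives
\[
N(f)=\tfrac12\cdot3\cdot\tfrac23\bigl((1-a)^2+(1+a)^2\bigr)=(1-a)^2+(1+a)^2.
\]
The fixed points of $f$ lie in the tori $y=0$ and $y=\frac12$, on which the relevant branches are multiplication by $a$ and by $-a$. For $a\neq\pm1$ there are thus exactly $N(f)$ of them.

\begin{thebibliography}{99}

\bibitem{BDDS} R. F. Brown, C. Deconinck, K. Dekimpe and P. C. Staecker, \emph{Lifting classes for the fixed point theory of $n$-valued maps}, Topology Appl. \textbf{274} (2020), 107125.

\bibitem{DD} C. Deconinck and K. Dekimpe, \emph{Nielsen numbers of affine $n$-valued maps on nilmanifolds}, J. Fixed Point Theory Appl. \textbf{25} (2023); arXiv:2304.04438.

\bibitem{Dek} K. Dekimpe, \emph{Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.

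\bibitem{affine} K. Dekimpe and L. De Weerdt, \emph{An averaging formula for Nielsen numbers of affine $n$-valued maps on infra-nilmanifolds}, arXiv:2404.14889.

\bibitem{RT} K. Dekimpe and L. De Weerdt, \emph{Averaging formulas for the Reidemeister trace, Lefschetz and Nielsen numbers of $n$-valued maps}, J. Fixed Point Theory Appl. \textbf{27} (2025).

\bibitem{DDW} K. Dekimpe and L. De Weerdt, \emph{Nielsen numbers of $n$-valued maps on infra-solvmanifolds}, arXiv:2506.13438.

\bibitem{DI} K. Dekimpe and P. Igodt, \emph{Polycyclic-by-finite groups admit a bounded-degree polynomial structure}, Invent. Math. \textbf{129} (1997), 121--140.

\bibitem{DV} K. Dekimpe and I. Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.

\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{GMV} D. L. Gon\c{c}alves, B. Mau\'es and D. Vendr\'uscolo, \emph{A study of $n$-valued non-split maps and applications}, arXiv:2609.34013.

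\bibitem{Jez} J. Jezierski, \emph{The Nielsen number product formula for coincidences}, Fund. Math. \textbf{134} (1989), 183--212.

\bibitem{Jiang} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{KM} E. C. Keppelmann and C. K. McCord, \emph{The Anosov theorem for exponential solvmanifolds}, Pacific J. Math. \textbf{170} (1995), 143--159.

\bibitem{KLL} S. W. Kim, J. B. Lee and K. B. Lee, \emph{Averaging formula for Nielsen numbers}, Nagoya Math. J. \textbf{178} (2005), 37--53.

\bibitem{LR} K. B. Lee and F. Raymond, \emph{Seifert fiberings}, Math. Surveys Monogr. 166, Amer. Math. Soc., 2010.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{Sch1} H. Schirmer, \emph{Fix-finite approximation of $n$-valued multifunctions}, Fund. Math. \textbf{121} (1984), 73--80.

\bibitem{Sch2} H. Schirmer, \emph{An index and a Nielsen number for $n$-valued multifunctions}, Fund. Math. \textbf{124} (1984), 207--219.

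\bibitem{Wang} H.-C. Wang, \emph{Discrete subgroups of solvable Lie groups I}, Ann. of Math. \textbf{64} (1956), 1--19.

\end{thebibliography}

\end{document}
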